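\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Con}{\mathsf{Con}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\Rk}{\mathsf{Rk}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\pto}[1]{|#1|_{\mathsf{WO}}}
\newcommand{\zero}{\mathbf{0}}

\title{Consistency strength on a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Natural theories appear to be pre-well-ordered by consistency strength, although theories in general are not. We account for this in the way that the uniform Martin conjecture accounts for the natural Turing degrees. We relativize theories to oracles and study operators on theories that respect computable changes of the oracle. On a cone, every monotone operator has the same $\Pi_1$ theorems as a fixed stage of the Turing progression, or else proves all true $\Pi_1$ sentences. These stages do not depend on ordinal notations, and the stage of a $\Pi^1_1$ sound theory is given by its proof-theoretic ordinal. On a cone, moreover, the iterated consistency statements are the only independent $\Pi_1$ sentences fixed by all automorphisms of the base theory. It follows that the operators which add one axiom of arbitrary complexity, and which are monotone or are extensional and Borel, are pre-well-ordered by consistency strength. The order type is $\omega_1^{CK}$, and the successor is given by the consistency operator.
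\end{abstract}

\maketitle

\section{Introduction}

The theories that arise in mathematical practice seem to be pre-well-ordered by consistency strength. For many of them one can say more: their $\Pi_1$ theorems are exactly those obtained by iterating consistency statements over a weak base theory \cite{Schmerl,Bek03}. Self-reference produces theories for which all of this fails. The problem is to find a mathematical property of natural theories that forces the good behavior; see \cite{WalshSurvey} for a survey.

One way to make progress is to change the ordering. Pakhomov and Walsh \cite{PW} replaced consistency with $\Pi^1_1$ soundness. They proved that the resulting order on $\Pi^1_1$ sound extensions of $\ACA$ is well-founded, and that above $\ACA^+$ its ranks are the proof-theoretic ordinals. Walsh \cite{WalshChar} made the comparison of $\Pi^1_1$ soundness statements linear by admitting true $\Sigma^1_1$ sentences as axioms. Another way is to restrict the theories. Pakhomov and Lazar \cite{PL} recently proved that consistency strength pre-well-orders an explicit family of fragments of bar induction.

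Montalb\'an and Walsh \cite{MW} proposed a third way, which would treat consistency strength itself with no bound on the theories. Its model is the uniform Martin conjecture, proved by Steel and Slaman--Steel \cite{Steel,SS}. Natural Turing degrees relativize to uniformly invariant functions, and under determinacy the increasing ones are pre-well-ordered on a cone, with the jump as successor. Likewise, a natural axiom should relativize to a monotone operator on theories, and such an operator should eventually agree with an iterate of the consistency operator. Walsh \cite{WalshNote} proved the first case of this classification for recursive operators on true arithmetical sentences, and conjectured the rest. He then refuted the conjecture at the second iterate \cite{WalshEvit}. For operators that merely preserve provable equivalence, the density function of Shavrukov and Visser \cite{SV} is a further obstacle; see also \cite{KV}.

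We show that the whole classification becomes true when theories are relativized to \emph{oracles}. Fix a $\Pi^1_1$ sound r.e.\ extension $B$ of $\ACA$, for instance $\ACA$ itself. We add to the language of second-order arithmetic a constant $X$ for a function from $\N$ to $\N$. Throughout, $\Pi_1$ means $\Pi^0_1$ in $X$.

\begin{definition}
A \emph{context} is a pair $a=(x,\varphi)$, where $x\in\N^\N$ and $\varphi$ is a $\Pi_1$ sentence true of $x$. The \emph{relativization} of a theory $T$ to $a$ is
$$T[a]:=T+\varphi+\Diag(x),\qquad\text{where }\Diag(x):=\{X(\underline n)=\underline{x(n)}\mid n\in\N\}.$$
An \emph{interpretation} $\Phi\colon a\to b$ of $a$ in $b=(y,\psi)$ is a Turing functional such that $\Phi^y=x$ and $B[b]$ proves that $\Phi^X$ is total and satisfies $\varphi$. We write $\chi^\Phi$ for the result of substituting $\Phi^X$ for $X$ in $\chi$. We write $a\le b$ if $a$ has an interpretation in $b$. A \emph{cone} is a set of the form $\{b\mid a\le b\}$.
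\end{definition}

Thus one moves up a cone by enlarging the oracle, as in Martin's conjecture, and by adding true axioms, as in \cite{MW,WalshNote}.

\begin{definition}
An \emph{operator} $F$ assigns to each context $a$ a consistent extension $F(a)$ of $B[a]$. It is \emph{monotone} if, for every $\Phi\colon a\to b$ and every sentence $\chi$,
\begin{equation}\label{mono}
F(a)\vdash\chi\quad\Longrightarrow\quad F(b)\vdash\chi^\Phi.
\end{equation}
\end{definition}

When $\Phi$ is the identity, (\ref{mono}) is the familiar requirement that stronger inputs give stronger outputs. The other instances say that $F$ is indifferent to the way the oracle is coded. For every $\Pi^1_1$ sound extension $T$ of $B$, however strong, the operator $a\mapsto T[a]$ is monotone. So are the stages of a Turing progression
$$B_p[a]=B[a]+\{\Con(B_q[a])\mid q\prec p\},$$
where $p$ is a notation for an ordinal $|p|<\Omega:=\omega_1^{CK}$. We add two final stages. The theory $B_\Omega[a]$ is the union of all the $B_p[a]$, and $B_{\Omega+1}[a]$ is $B[a]$ together with all $\Pi_1$ sentences true of $x$.

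\begin{theorem}\label{A}
On a cone, the theory $B_p[a]$ and the sentence $\Con(B_p[a])$ depend, up to equivalence over $B[a]$, only on $\alpha=|p|$, and the resulting theories $B_\alpha[a]$, for $\alpha\le\Omega+1$, are strictly increasing. For every monotone operator $F$ there is a unique $\alpha\le\Omega+1$ such that, on a cone, $F(a)$ is a $\Pi_1$ conservative extension of $B_\alpha[a]$.
\end{theorem}

The operator $F$ is not assumed to be definable, and its values need not be sound or of bounded complexity. The independence from notations contrasts with Turing's theorem \cite{Turing} that every true $\Pi_1$ sentence of arithmetic is provable at some notation for $\omega+1$.

Theorem \ref{A} assigns to each $\Pi^1_1$ sound extension of $B$ a $\Pi_1$ ordinal in the style of Beklemishev \cite{Bek03}, with no need to choose a natural notation system. This ordinal can be computed. Let $\pto T$ be the supremum of the order types of the primitive recursive well-orderings that $T$ proves to be well-ordered.

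\begin{theorem}\label{B}
There is a cone on which the following hold for all $\Pi^1_1$ sound r.e.\ extensions $T$ and $U$ of $B$.
\begin{enumerate}
\item $T[a]$ is a $\Pi_1$ conservative extension of $B_\alpha[a]$, where $\alpha=\pto T$ if $\pto T>\pto B$, and $\alpha=0$ otherwise.
\item $B[a]\vdash\Con(U[a])\to\Con(T[a])$ if and only if $\pto T\le\pto U$.
\item $U[a]\vdash\Con(T[a])$ if and only if $\pto T<\pto U$.
\end{enumerate}
\end{theorem}

So ordinal analysis measures exactly consistency strength on a cone. The characterizations in \cite{PW,WalshChar} need $\Pi^1_1$ reflection in place of consistency.

Our third theorem dispenses with both operators and monotonicity. An interpretation $\Phi\colon a\to b$ is an \emph{isomorphism} if there is $\Psi\colon b\to a$ such that $B[b]\vdash\Psi^{\Phi^X}=X$ and $B[a]\vdash\Phi^{\Psi^X}=X$. Then $B[a]$ and $B[b]$ are one theory written with two different primitives. A sentence $\chi$ is \emph{invariant} over $a$ if $B[a]\vdash\chi\leftrightarrow\chi^\Phi$ for every automorphism $\Phi$ of $a$.

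\begin{theorem}\label{C}
There is a cone of contexts $a$ on which the following holds. A $\Pi_1$ sentence independent of $B[a]$ is invariant if and only if it is equivalent over $B[a]$ to $\Con(B_\alpha[a])$ for some $\alpha<\Omega$.
\end{theorem}

Finally we return to consistency strength. An operator is \emph{finitary} if it has the form $F(a)=T[a]+f(a)$, where $T$ is a fixed r.e.\ extension of $B$ and $f(a)$ is a sentence of any complexity. Such an operator is \emph{Borel} if $f$ is. An operator is \emph{extensional} if (\ref{mono}) holds for isomorphisms. For finitary operators put
$$F\le_\Con G\iff B[a]\vdash\Con(G(a))\to\Con(F(a))\text{ for all $a$ in some cone}.$$

\begin{theorem}\label{D}
Consider the finitary operators that are monotone, or are extensional and Borel. For each such $F$ there is a unique $\alpha<\Omega$ such that, on a cone,
$$B[a]\vdash\Con(F(a))\leftrightarrow\Con(B_\alpha[a]).$$
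These operators are pre-well-ordered by $\le_\Con$ in order type $\omega_1^{CK}$, and the successor of $F$ is the operator $a\mapsto B[a]+\Con(F(a))$.
\end{theorem}

These results do not conflict with \cite{WalshEvit,SV}. Our inputs are $\Pi_1$ sentences about an oracle rather than arbitrary sentences of arithmetic, and our operators must respect changes of the oracle. As with Martin's conjecture, the conclusions concern relativizations, and they do not decide how two particular unrelativized theories compare. What they show is that incomparability and ill-foundedness cannot survive a relativization of the kind described in Theorem \ref{D}.

The proofs rest on one invariant. A $\Pi_1$ axiom $\varphi$ says that $X$ is a path through a certain tree, and a further $\Pi_1$ sentence $\pi$ removes nodes from that tree. The \emph{depth} of $\pi$ measures the ordinal ranks of the nodes that it removes near $x$. A suitable interpretation diverts any path whose rank falls below this depth into a removed node. Hence a monotone operator that removes some nodes of a given rank must remove all of them. Consistency turns out to remove the nodes of rank less than $\pto B$.

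The paper is organized as follows. In \S\ref{defs} we set up relativized consistency statements and recall ranks of trees. In \S\ref{depth} we introduce depth and compare it with provability. We prove Theorem \ref{A} in \S\ref{prog} and Theorem \ref{B} in \S\ref{ord}. In \S\ref{inv} we prove a cone theorem for contexts, construct contexts with many automorphisms, and deduce Theorems \ref{C} and \ref{D}.

\section{Definitions and notation}\label{defs}

Our metatheory is $\mathsf{ZFC}$. An r.e.\ theory is always given by a $\Sigma_1$ definition of its axioms. By a \emph{sound theory} we mean a $\Pi^1_1$ sound r.e.\ extension of $B$ in the language without $X$. We put
$$\lambda:=\pto B,\qquad\lambda_\alpha:=\lambda\cdot(1+\alpha).$$
Thus $\lambda_0=\lambda$, $\lambda_{\alpha+1}=\lambda_\alpha+\lambda$, the sequence is continuous, and $\lambda_\Omega=\Omega$.

\subsection{Theories with an oracle}

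The letters $s,t$ range over finite strings of natural numbers, and $X\supset s$ says that $X$ extends $s$. We write $\zero$ for the constant zero function. A sentence is \emph{true} in the context $(x,\varphi)$ if it is true when $X$ denotes $x$.

Officially, a $\Pi_1$ sentence $\pi$ says that a given machine with oracle $X$ does not halt. A string $s$ \emph{refutes} $\pi$ if this machine halts with oracle $s$ in at most $|s|$ steps. The strings that do not refute $\pi$ form a tree $S_\pi$, primitive recursive uniformly in $\pi$, and $\ACA$ proves that $\pi$ holds just in case $X$ is a path through $S_\pi$. Other $\Pi_1$ statements are tacitly put in this form. This applies to $\pi^\Phi$ whenever $\Phi^X$ is provably total.

A proof in $T[a]$ uses only finitely much of the diagram. If $X$ does not occur in $T$, it follows that
\begin{equation}\label{finite}
T[a]\vdash\chi(X)\iff T\vdash\forall Y\big(\varphi(Y)\wedge Y\supset x\res n\to\chi(Y)\big)\text{ for some }n.
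\end{equation}
So if $T$ is sound, then all arithmetical theorems of $T[a]$ are true, and $T[a]$ is consistent with any set of true arithmetical sentences. Also $B[a]$ proves every true $\Sigma_1$ sentence. Since the complement of $x'$ is not r.e.\ in $x$, we obtain the following.

\begin{lemma}\label{G1}
Every $\Pi_1$ theorem of a consistent extension of $B[a]$ is true. If the extension is r.e.\ in $x$, then it does not prove all true $\Pi_1$ sentences.
\end{lemma}

\subsection{Interpretations and cones}

If $\Phi\colon a\to b$, then $B[b]$ proves the translation of each axiom of $B[a]$. Hence $B[a]\vdash\chi$ implies $B[b]\vdash\chi^\Phi$, and interpretations compose. Conjoining a finite part of $\Diag(x)$ to $\varphi$ replaces $a$ with an isomorphic context.

\begin{lemma}\label{directed}
Every countable set of contexts has an upper bound. Hence the intersection of countably many cones contains a cone.
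\end{lemma}

\begin{proof}
Given $(x_i,\varphi_i)$ for $i\in\N$, let $y$ code the sequence of the $x_i$ and a list of indices for the $\varphi_i$. Let $\psi$ say that, for all $i$, the $i$th coded function satisfies the $i$th listed sentence. The diagram of $y$ identifies each listed sentence, so the projections are interpretations in $(y,\psi)$.
\end{proof}

\subsection{Consistency statements}

For an r.e.\ theory $A$ in the language with $X$, let $\Con^Y(A)$ be the formula
$$\forall n\,\forall s\,\big(s=Y\res n\to\Con(A+X\supset\underline s)\big).$$
The consistency statement of $A+\Diag(x)$ is the $\Pi_1$ sentence $\Con^X(A)$. In particular, $\Con(T[a]+\chi)$ is $\Con^X(T+\varphi+\chi)$. Its machine is the obvious search for an inconsistency, so that
\begin{equation}\label{refute}
\text{if $s$ refutes $\Con^X(A)$, then $A+X\supset s$ is inconsistent.}
\end{equation}
G\"odel's second incompleteness theorem holds for these statements. Indeed, if $A+\Diag(x)$ proves $\Con^X(A)$, then some $A+X\supset x\res n$ proves its own consistency.

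A \emph{notation} $p$ is an element of a specified primitive recursive well-ordering $\prec$, and $|p|$ is the order type of its predecessors. Every ordinal below $\Omega$ has a notation. We do not ask that $B$ prove anything about $\prec$. As in \cite{Bek95}, the fixed point lemma gives r.e.\ theories such that, provably in $\ACA$,
$$A_p(\varphi)=B+\varphi+\{\Con^X(A_q(\varphi))\mid q\prec p\}.$$
We define $B_p[a]:=A_p(\varphi)+\Diag(x)$.

\begin{lemma}\label{conmono}
Let $\Phi\colon a\to b$.
\begin{enumerate}
\item If $T$ is an r.e.\ extension of $B$ in the language without $X$, and $T[b]+\chi'\vdash\chi^\Phi$, then $B[b]\vdash\Con(T[b]+\chi')\to\Con(T[a]+\chi)^\Phi$.
\item For each notation $p$, $B[b]\vdash\Con(B_p[b])\to\Con(B_p[a])^\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The following is provable in $\ACA$.
\begin{quote}
$(*)$ Suppose that $A'$ extends $\ACA$, and that $A'+X\supset s$ proves the totality of $\Phi^X$ and the $\Phi$-translation of every axiom of $A$. If $Y\supset s$ and $\Phi^Y$ is total, then $\Con^Y(A')$ implies $\Con^{\Phi^Y}(A)$.
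\end{quote}
Indeed, given $n$, choose $m\ge|s|$ so that $Y\res m$ suffices to compute $\Phi^Y\res n$. Translation by $\Phi$ turns a refutation of $A+X\supset\Phi^Y\res n$ into a refutation of $A'+X\supset Y\res m$.

For (1), take $A=T+\varphi+\chi$, $A'=T+\psi+\chi'$, and a long enough $s\subset y$. The axioms of $T$ are their own translations. The rest of the hypothesis of $(*)$ is a true $\Sigma_1$ statement, since $\ACA$ is finitely axiomatizable. So the hypothesis is provable.

For (2), choose $s\subset y$ so that $B+\psi+X\supset s$ proves that $\Phi^X$ is total and satisfies $\varphi$. Let $M$ be the sentence
$$\forall p\,\forall Y\big(\psi(Y)\wedge Y\supset s\wedge\Con^Y(A_p(\psi))\to\Con^{\Phi^Y}(A_p(\varphi))\big),$$
where $p$ ranges over the field of the given $\prec$. Reason in $B$. If $M$ is provable in $B$, then for every $p$ the hypothesis of $(*)$ holds of $A=A_p(\varphi)$ and $A'=A_p(\psi)$, and therefore $M$ holds. By L\"ob's theorem $B\vdash M$. (This is Schmerl's reflexive induction \cite{Schmerl}.)
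\end{proof}

When $\Phi$ is an isomorphism we can also apply (2) to its inverse, so the implication in (2) becomes an equivalence. In particular, $\Con(B_p[a])$ is invariant over $a$.

\subsection{Ranks of trees}

For a primitive recursive tree $S$, define $\rho_S(s)\in\Omega\cup\{\infty\}$ as follows. If $s\notin S$, then $\rho_S(s)=0$. If $s$ extends to a path through $S$, then $\rho_S(s)=\infty$. Otherwise $\rho_S(s)=\sup_i(\rho_S(s\cat i)+1)$. We write $\rho_\varphi$ for $\rho_{S_\varphi}$. For all $\Pi_1$ sentences $\varphi$ and $\psi$ we have:
\begin{enumerate}
\item[(R1)] $\rho_\varphi(s)>0$ if and only if $s\in S_\varphi$.
\item[(R2)] $\rho_\varphi(s\cat i)\le\rho_\varphi(s)$, and the inequality is strict if $0<\rho_\varphi(s)<\infty$.
\item[(R3)] If $\rho_\psi(t)\le\rho_\varphi(s)$, then for every $j$ there is $i$ with $\rho_\psi(t\cat j)\le\rho_\varphi(s\cat i)$.
\end{enumerate}
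The next lemma is the classical comparison of trees by rank. What matters for us is that its proof does not use well-foundedness.

\begin{lemma}[$\ACA$]\label{transfer}
Let $\rho$ be a function into a linear order with least element $0$ that satisfies \textup{(R1)} and \textup{(R3)}. If $Y$ satisfies $\psi$ and $\rho_\psi(Y\res n)\le\rho_\varphi(s)$, then we can compute, uniformly from these data, a function that extends $s$ and satisfies $\varphi$.
\end{lemma}

\begin{proof}
Put $s_0=s$ and $s_{k+1}=s_k\cat i$, where $i$ is least with $\rho_\psi(Y\res(n+k+1))\le\rho_\varphi(s_k\cat i)$. Such an $i$ exists by (R3). By (R1), every $s_k$ belongs to $S_\varphi$.
\end{proof}

If $T$ is sound, then $\pto T<\Omega$ by $\Sigma^1_1$ boundedness. Since $\ACA$ proves that well-orderedness is preserved by $\xi\mapsto\xi+1$ and $\xi\mapsto\omega^\xi$ \cite{Hirst}, the supremum defining $\pto T$ is not attained and is an $\varepsilon$-number.

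\begin{lemma}\label{KB}
If a sound theory $T$ proves that the primitive recursive set $S$ is a tree with no path, then $\rho_S(\emptyset)<\pto T$.
\end{lemma}

\begin{proof}
$T$ proves that the Kleene--Brouwer ordering of $S$ is a well-ordering \cite[Lemma V.1.3]{Simpson}. The order type of this ordering is at least $\rho_S(\emptyset)$.
\end{proof}

\section{Depth and provability}\label{depth}

In this section we attach an ordinal to each true $\Pi_1$ sentence. We then show that, in a sufficiently large context, this ordinal determines what can be proved from the translations of the sentence.

\subsection{The depth of a $\Pi_1$ sentence}

\begin{definition}
Let $\pi$ be a $\Pi_1$ sentence that is true in $a=(x,\varphi)$. The \emph{depth} $d(a,\pi)$ is the least $\gamma<\Omega$ with the following property: for some $n$, every $s\supseteq x\res n$ that refutes $\pi$ has $\rho_\varphi(s)<\gamma$. If there is no such $\gamma$, then $d(a,\pi)=\infty$.
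\end{definition}

\begin{lemma}\label{dfacts}
Let $\pi$ be true in $a$, and let $n\in\N$.
\begin{enumerate}
\item If $\beta<d(a,\pi)<\infty$, then some $s\supseteq x\res n$ refutes $\pi$ and has $\rho_\varphi(s)\ge\beta$.
\item If $d(a,\pi)=\infty$, then some $s\supseteq x\res n$ refutes $\pi$ and has $\rho_\varphi(s)=\infty$.
\item If $T$ is sound and $T[a]\vdash\pi$, then $d(a,\pi)<\pto T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the minimality in the definition. Let $S_m$ be the primitive recursive tree that consists of $\emptyset$ and all strings $\langle s\rangle\cat t$ such that $s\supseteq x\res m$, $s$ refutes $\pi$, and $s\cat t\in S_\varphi$. Here $\langle s\rangle$ is the string whose only entry is the code of $s$. If $S_m$ has no path, then $d(a,\pi)\le\rho_{S_m}(\emptyset)<\Omega$. This gives (2). In the situation of (3), $T$ proves that some $S_m$ has no path, by (\ref{finite}). Now apply Lemma \ref{KB}.
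\end{proof}

\subsection{Large contexts}

For $\gamma\in\Omega\cup\{\infty\}$, let $K(\varphi,\pi,\gamma)$ be the set of initial segments of those $x$ that satisfy $\varphi\wedge\pi$ and have $d((x,\varphi),\pi)=\gamma$. This is a subtree of $S_\varphi\cap S_\pi$ with no terminal nodes.

Code the elements of $\Omega\cup\{\infty\}$ bijectively by natural numbers. We fix once and for all a real $z$ whose columns list the following countably many objects:
\begin{itemize}
\item the ordering of $\Omega\cup\{\infty\}$ and the function $(\varphi,s)\mapsto\rho_\varphi(s)$;
\item the trees $K(\varphi,\pi,\gamma)$;
\item for each $\gamma<\Omega$ and each primitive recursive well-ordering, say of type $\xi$, the isomorphism from the interval $[\gamma,\gamma+\xi)$ onto that well-ordering.
\end{itemize}

\begin{definition}
A context $b$ is \emph{large} if there is a functional $\Lambda$ such that $B[b]$ proves that $\Lambda^X$ is total, and proves $\theta(\Lambda^X)$ for each arithmetical sentence $\theta$ true of $z$.
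\end{definition}

\begin{lemma}\label{large}
All contexts in some cone are large.
\end{lemma}

\begin{proof}
Largeness is preserved upwards, so it suffices to find one large context. Let $v$ be the truth set of $(\N,z)$. The Tarski clauses form a single arithmetical sentence true of $(z,v)$. If $h$ codes Skolem functions for this sentence, then it follows from a $\Pi_1$ sentence $\psi$ true of $y=(z,v,h)$. The theory $B[(y,\psi)]$ proves each Tarski biconditional, and it contains the diagram of $v$. So the projection to the first coordinate can serve as $\Lambda$.
\end{proof}

For each large $b=(y,\psi)$ we fix such a $\Lambda$. Note that $\Lambda^y=z$. \emph{Inside $B[b]$, ordinals, ranks, and the other objects listed above always refer to the corresponding columns of $\Lambda^X$.} They are computable from $X$, and each true arithmetical statement about them is available. The assertion that the ordinals are well-ordered is not arithmetical, and it is not available.

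For $\gamma<\Omega$ we define the true $\Pi_1$ sentence
$$\Rk_\gamma:=\forall n\ \rho_\psi(X\res n)\ge\gamma.$$
Clearly $B[b]$ proves $\Rk_0$, and it proves $\Rk_\gamma\to\Rk_\beta$ when $\beta\le\gamma$. The next lemma uses true embeddings between well-orderings in the same way as \cite{WalshChar}.

\begin{lemma}\label{climb}
If $b$ is large, $T$ is sound, and $\xi<\pto T$, then $T[b]+\Rk_\gamma\vdash\Rk_{\gamma+\xi}$.
\end{lemma}

\begin{proof}
Choose a primitive recursive well-ordering of type at least $\xi$ that $T$ proves to be well-ordered. Reason in $T[b]+\Rk_\gamma$. If $\rho_\psi(X\res n)<\gamma+\xi$, then by (R1) and (R2) the ranks $\rho_\psi(X\res m)$, for $m\ge n$, form a descending sequence in $[\gamma,\gamma+\xi)$. A column of $\Lambda^X$ embeds this interval into the chosen well-ordering, which is a contradiction.
\end{proof}

\subsection{Comparison with the sentences $\Rk_\gamma$}

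\begin{lemma}\label{upper}
If $b$ is large and $d(b,\pi)\le\gamma<\Omega$, then $B[b]+\Rk_\gamma\vdash\pi$.
\end{lemma}

\begin{proof}
For some $n$, every $s\supseteq y\res n$ that refutes $\pi$ has $\rho_\psi(s)<\gamma$. This is an arithmetical fact about $z$, so it is available in $B[b]$. If $\pi$ fails, then it applies to a long initial segment of $X$, and so $\Rk_\gamma$ fails.
\end{proof}

The following converse is the main step in the proof of Theorem \ref{A}.

\begin{lemma}\label{lower}
Suppose that $a\le b$, that $b$ is large, and that $\pi$ is true in $a$.
\begin{enumerate}
\item If $d(a,\pi)=\gamma<\Omega$, then there is $\Theta\colon a\to b$ with $B[b]+\pi^\Theta\vdash\Rk_\gamma$.
\item If $d(a,\pi)=\infty$, then for each $\Pi_1$ sentence $\chi$ true in $b$ there is $\Theta\colon a\to b$ with $B[b]+\pi^\Theta\vdash\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\Phi\colon a\to b$ and let $K=K(\varphi,\pi,d(a,\pi))$, so that $x$ is a path through $K$. We describe $\Theta^X$ inside $B[b]$.

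First compute a path $V$ through $K$. If $(V\res n)\cat\Phi^X(n)\in K$, put $V(n)=\Phi^X(n)$. Otherwise let $V(n)$ be the least $i$ with $(V\res n)\cat i\in K$. Since $K$ has no terminal nodes, $V$ is total. Since $K\subseteq S_\varphi$, it satisfies $\varphi$.

In case (1), call $n$ \emph{bad} if $\rho_\psi(X\res n)<\gamma$. In case (2), call $n$ bad if $X\res n$ refutes $\chi$. We put $\Theta^X(n)=V(n)$ as long as no number $\le n$ is bad. Suppose we reach a least bad $n$, having produced $V\res n$. We then search for a string $s$ such that
$$s\supseteq V\res n,\qquad s\text{ refutes }\pi,\qquad\rho_\varphi(s)\ge\rho_\psi(X\res n).$$
The search succeeds. In case (1), Lemma \ref{dfacts} shows that for every $\beta<\gamma$, every node of $K$ has an extension of rank at least $\beta$ that refutes $\pi$. In case (2), it shows that every node of $K$ has an extension of rank $\infty$ that refutes $\pi$. Both are arithmetical facts about $z$. Having found $s$, we use Lemma \ref{transfer} to continue $\Theta^X$ as a function that extends $s$ and satisfies $\varphi$.

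Thus $B[b]$ proves that $\Theta^X$ is total and satisfies $\varphi$, and that $\pi^\Theta$ fails if some number is bad. With the actual oracle $y$, we have $V=x$ and no number is bad. So $\Theta^y=x$, and $\Theta$ is the required interpretation.
\end{proof}

\begin{remark}
With $a=b$, the functional $X\mapsto V$ interprets $(y,\psi\wedge\pi)$ in $b$. Hence mutual interpretability does not distinguish a large context from its true $\Pi_1$ extensions. This is why (\ref{mono}) uses the given $\Phi$, rather than asking for some interpretation of $F(a)$ in $F(b)$. In this respect (\ref{mono}) is a uniformity condition, like the one in \cite{Steel,SS}.
\end{remark}

For large $b$ and $\alpha\le\Omega$, put
$$D_\alpha[b]:=B[b]+\{\Rk_\gamma\mid\gamma<\lambda_\alpha\},$$
and let $D_{\Omega+1}[b]:=B_{\Omega+1}[b]$. By Lemma \ref{climb}, for $\alpha\le\Omega$,
\begin{equation}\label{Dax}
D_\alpha[b]\equiv B[b]+\{\Rk_{\lambda_\beta}\mid\beta<\alpha\},
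\end{equation}
where $\equiv$ is deductive equivalence. The \emph{level} of a consistent extension $U$ of $B[a]$ is the least $\alpha\le\Omega$ such that all $\Pi_1$ theorems of $U$ have depth less than $\lambda_\alpha$. If some $\Pi_1$ theorem has depth $\infty$, the level is $\Omega+1$.

\begin{proposition}\label{level}
Let $a\le b$ with $b$ large, and let $U\supseteq B[a]$ be consistent and of level $\alpha$.
\begin{enumerate}
\item If an extension of $B[b]$ proves $\pi^\Theta$ for all $\Pi_1$ theorems $\pi$ of $U$ and all $\Theta\colon a\to b$, then it extends $D_\alpha[b]$.
\item If $a=b$, then $D_\alpha[b]$ proves all $\Pi_1$ theorems of $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\alpha=\Omega+1$, use Lemma \ref{lower}(2) for (1) and Lemma \ref{G1} for (2). Suppose $\alpha\le\Omega$. For each $\beta<\alpha$, some $\Pi_1$ theorem of $U$ has depth in $[\lambda_\beta,\Omega)$. So the extension in (1) proves $\Rk_{\lambda_\beta}$ by Lemma \ref{lower}(1), and (1) follows from (\ref{Dax}). Part (2) follows from Lemma \ref{upper}.
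\end{proof}

Call an extension $U$ of $B[b]$ \emph{stable} if $U\vdash\chi$ implies $U\vdash\chi^\Theta$ for all $\Theta\colon b\to b$. It is enough to check this on the axioms added to $B[b]$.

\begin{corollary}\label{local}
If $b$ is large, then a consistent stable extension of $B[b]$ of level $\alpha$ is a $\Pi_1$ conservative extension of $D_\alpha[b]$.
\end{corollary}

\section{Turing progressions and monotone operators}\label{prog}

We now identify the theories $D_\alpha[b]$ with the stages of the Turing progression. Only upper bounds on depth have to be calculated. The lower bounds will come from Corollary \ref{local} and G\"odel's second incompleteness theorem.

\subsection{Ranks of inconsistent strings}

\begin{lemma}\label{bound}
Let $T$ be sound, and suppose that $T+\varphi+\pi_1+\dots+\pi_k+X\supset s$ is inconsistent, where $\varphi$ and the $\pi_i$ are $\Pi_1$. Let $\gamma<\Omega$ be such that $\rho_\varphi(t)\le\gamma$ whenever $t$ refutes some $\pi_i$. Then $\rho_\varphi(s)<\gamma+\pto T$.
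\end{lemma}

\begin{proof}
Let $S$ be the tree of all $t$ with $s\cat t\in S_\varphi\cap S_{\pi_1}\cap\dots\cap S_{\pi_k}$. By Lemma \ref{KB}, $\rho_S(\emptyset)<\pto T$. We show that $\rho_\varphi(s\cat t)\le\gamma+\rho_S(t)$ by induction on $\rho_S(t)$. If $t\notin S$, then $s\cat t$ refutes $\varphi$ or some $\pi_i$, so its rank is at most $\gamma$. If $t\in S$, the induction hypothesis gives
\[
\rho_\varphi(s\cat t)\le\sup_i\big(\gamma+\rho_S(t\cat i)+1\big)=\gamma+\rho_S(t).\qedhere
\]
\end{proof}

\begin{lemma}\label{progbound}
If $A_p(\varphi)+X\supset s$ is inconsistent, then $\rho_\varphi(s)<\lambda_{|p|}$.
\end{lemma}

\begin{proof}
We use induction on $|p|$. A refutation uses finitely many axioms $\Con^X(A_q(\varphi))$ with $q\prec p$. If it uses none, apply Lemma \ref{bound} with $T=B$ and $\gamma=0$. Otherwise let $\beta<|p|$ be the largest of the corresponding ordinals $|q|$. By (\ref{refute}) and the induction hypothesis, Lemma \ref{bound} applies with $\gamma=\lambda_\beta$. Hence $\rho_\varphi(s)<\lambda_{\beta+1}\le\lambda_{|p|}$.
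\end{proof}

Since $\rho_\varphi(x\res n)=\infty$ for all $n$, each $B_p[a]$ is consistent. By Lemma \ref{conmono}(2), the operator $a\mapsto B_p[a]$ is monotone.

\subsection{The classification}

\begin{lemma}\label{exact}
Let $b$ be large, let $\alpha<\Omega$, and let $\kappa$ be a true $\Pi_1$ sentence. Suppose that $B[b]+\kappa$ is stable, that $d(b,\kappa)\le\lambda_\alpha$, and that $D_\alpha[b]\nvdash\kappa$. Then $B[b]\vdash\kappa\leftrightarrow\Rk_{\lambda_\alpha}$.
\end{lemma}

\begin{proof}
The implication from right to left is Lemma \ref{upper}. By Corollary \ref{local}, $B[b]+\kappa\equiv D_\beta[b]$ for some $\beta$. Since $D_\alpha[b]\nvdash\kappa$, we have $\beta>\alpha$. So $B[b]+\kappa\vdash\Rk_{\lambda_\alpha}$.
\end{proof}

\begin{theorem}\label{progthm}
If $b$ is large and $p$ is any notation, then
$$B_p[b]\equiv D_{|p|}[b]\qquad\text{and}\qquad B[b]\vdash\Con(B_p[b])\leftrightarrow\Rk_{\lambda_{|p|}}.$$
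\end{theorem}

\begin{proof}
We use induction on $|p|$. The first assertion for $p$ follows from (\ref{Dax}) and the second assertion for all $q\prec p$. For the second assertion, apply Lemma \ref{exact} to $\kappa=\Con(B_p[b])$. Stability holds by Lemma \ref{conmono}(2). The bound on depth holds by (\ref{refute}) and Lemma \ref{progbound}. Finally, $D_{|p|}[b]\equiv B_p[b]$ does not prove $\kappa$, by G\"odel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $b$ be large. Theorem \ref{progthm} gives the independence from notations, and it shows that $B_\alpha[b]\equiv D_\alpha[b]$ for all $\alpha\le\Omega+1$. For $\alpha<\Omega$, the theory $B_{\alpha+1}[b]$ properly extends $B_\alpha[b]$ by G\"odel's theorem. The theory $D_\Omega[b]$ is r.e.\ in $y$, since the sentence $\Rk_\gamma$ is computed from the code of $\gamma$ and all numbers but one are such codes. So $B_{\Omega+1}[b]$ properly extends it, by Lemma \ref{G1}. Together with Lemma \ref{large}, this proves the first assertion, and also the uniqueness in the second.

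Let $F$ be monotone. For large $b$, let $\alpha(b)$ be the level of $F(b)$. Since $F(b)$ is stable, it is a $\Pi_1$ conservative extension of $B_{\alpha(b)}[b]$ by Corollary \ref{local}. If $a\le b$ are both large, then $F(b)$ extends $B_{\alpha(a)}[b]$ by Proposition \ref{level}(1). The stages are strictly increasing and $\Pi_1$ axiomatized over $B[b]$, so $\alpha(a)\le\alpha(b)$.

The function $\alpha(\cdot)$ takes only countably many values. For each value choose a large context at which it is taken, and let $c$ be an upper bound of these contexts. On the cone above $c$, the function is at least each of its values, and hence it is constant.
\end{proof}

\section{Consistency strength and proof-theoretic ordinals}\label{ord}

In this section we locate the relativization of an arbitrary sound theory in the hierarchy. For sound $T$, let $\alpha_T=\pto T$ if $\pto T>\lambda$, and let $\alpha_T=0$ if $\pto T=\lambda$. Since $\pto T$ is an $\varepsilon$-number, in both cases $\lambda_{\alpha_T}=\pto T$.

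\begin{proposition}\label{Tcalc}
Let $b$ be large, let $T$ be sound, and let $\mu=\pto T$.
\begin{enumerate}
\item $T[b]$ is a $\Pi_1$ conservative extension of $B_{\alpha_T}[b]$.
\item $B[b]\vdash\Con(T[b])\leftrightarrow\Rk_\mu$.
\item For each notation $p$, $B[b]\vdash\Con\big(T[b]+\Con(B_p[b])\big)\leftrightarrow\Rk_{\lambda_{|p|}+\mu}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{climb}, $T[b]$ proves $\Rk_\xi$ for all $\xi<\mu$, so it extends $D_{\alpha_T}[b]$. Conservativity follows from Lemmas \ref{dfacts}(3) and \ref{upper}.

(2) Apply Lemma \ref{exact} with $\alpha=\alpha_T$. Stability holds by Lemma \ref{conmono}(1). The bound on depth holds by (\ref{refute}) and Lemma \ref{bound} with $k=\gamma=0$. Unprovability follows from (1) and G\"odel's theorem.

(3) Apply Lemma \ref{exact} with $\alpha=|p|+1+\alpha_T$, so that $\lambda_\alpha=\lambda_{|p|}+\mu$. Stability holds by the two parts of Lemma \ref{conmono}. Every string refuting $\Con(B_p[b])$ has rank below $\lambda_{|p|}$, so (\ref{refute}) and Lemma \ref{bound} give the bound on depth. The theory $T[b]+\Con(B_p[b])$ is consistent, and it extends $D_\alpha[b]$ by Theorem \ref{progthm} and Lemma \ref{climb}. Unprovability again follows from G\"odel's theorem.
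\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We work on a cone of large contexts $b$. Part (1) is Proposition \ref{Tcalc}(1). Since the stages are strictly increasing, (\ref{Dax}) shows that, for $\alpha,\beta<\Omega$,
\begin{equation}\label{strict}
B[b]\vdash\Rk_{\lambda_\beta}\to\Rk_{\lambda_\alpha}\iff\alpha\le\beta,
\qquad B_\beta[b]\vdash\Rk_{\lambda_\alpha}\iff\alpha<\beta.
\end{equation}
Take $\alpha=\alpha_T$ and $\beta=\alpha_U$. Parts (2) and (3) now follow from Proposition \ref{Tcalc}(1,2).
\end{proof}

\begin{remark}
Let $B=\ACA$. Pakhomov and Walsh \cite{PW} proved that $\alpha$ times iterated $\Pi^1_1$ reflection over $\ACA$ has proof-theoretic ordinal $\varepsilon_\alpha$. So for $\alpha>0$ its relativization to a large context $b$ is $\Pi_1$ conservative over $B_{\varepsilon_\alpha}[b]$, whichever notations are used on the two sides. They also proved that the reflection rank of a sound $T\supseteq\ACA^+$ is $\pto T$. Thus the reflection rank of such a $T$ is the position of $a\mapsto T[a]$ among all monotone operators, ordered by $\Pi_1$ consequences on a cone.
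\end{remark}

\begin{remark}
Operators record more than proof-theoretic ordinals do. Suppose $\mu=\pto T>\lambda$. The natural relativization of $T+\Con(T)$ is the operator $a\mapsto T[a]+\Con(T[a])$. By Proposition \ref{Tcalc}(2,3), on a cone it is equiconsistent with $B_{\mu\cdot2}[a]$. This matches the $\Pi_1$ ordinal $\varepsilon_0\cdot2$ that $\mathsf{PA}+\Con(\mathsf{PA})$ has with respect to the usual notations \cite{Bek03}.
\end{remark}

\section{Invariant sentences and extensional operators}\label{inv}

The interpretations built in Lemma \ref{lower} are far from invertible, so Theorem \ref{C} needs a different construction. We first prove a cone theorem, which reduces the task to finding arbitrarily large contexts that satisfy the conclusion. We then build such contexts from two components. One is a tree in which any node can be exchanged with part of any node of at least the same rank. The other is a free function, which lets us carry out all these exchanges with a single automorphism.

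\subsection{A cone theorem}

The contexts form a closed subset of $\N^\N\times\N$, so it makes sense to speak of Borel sets of contexts. We adapt Martin's game for the Turing degrees \cite{Martin68} by letting each player contribute an axiom.

\begin{theorem}\label{cone}
Every Borel set $\mathcal A$ of contexts that is closed under isomorphism either contains a cone or is disjoint from a cone.
\end{theorem}

\begin{proof}
Player I plays a $\Pi_1$ sentence $\varphi_{\mathrm I}$, and then player II plays a $\Pi_1$ sentence $\varphi_{\mathrm{II}}$. After this they alternately play the values of a function $w$. Suppose some $w\res n$ refutes one of the two sentences, and take the least such $n$. Then I \emph{defaults} if $w\res n$ refutes $\varphi_{\mathrm I}$, and II defaults otherwise. A player who defaults loses. If nobody defaults, then I wins just in case $(w,\varphi_{\mathrm I}\wedge\varphi_{\mathrm{II}})\in\mathcal A$.

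By Borel determinacy \cite{Martin75}, one player, whom we call the winner, has a winning strategy $\sigma\in\N^\N$. Let $\theta(X)$ be the $\Pi_1$ sentence saying that the winner defaults at no finite position consistent with the strategy $X$. Then $(\sigma,\theta)$ is a context. Let $b=(y,\psi)$ and $\Phi\colon(\sigma,\theta)\to b$. We show that $b\in\mathcal A$ if and only if the winner is I. Passing to an isomorphic context, we may assume that $B+\psi$ proves that $\Phi^X$ is total and satisfies $\theta$.

Let $G_\eta(Y)$ be the function produced when the winner follows $\Phi^Y$ and the opponent plays the sentence $\eta$ and then the values of $Y$. Let $W^{\mathrm{op}}$ be the subsequence of $W$ played by the opponent. By the recursion theorem there is a $\Pi_1$ sentence $\eta(W)$ which says that $\psi(W^{\mathrm{op}})$ holds and that no convergent computation of a value of $G_\eta(W^{\mathrm{op}})$ disagrees with $W$. Thus
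\begin{equation}\label{eta}
B\vdash\forall W\big(\eta(W)\leftrightarrow\psi(W^{\mathrm{op}})\wedge W=G_\eta(W^{\mathrm{op}})\big).
\end{equation}
Let $w=G_\eta(y)$, and let $\zeta$ be the sentence that $\sigma$ plays in this run.

Reason in $B[b]$. By (\ref{eta}), $G_\eta(X)$ satisfies $\eta$, so the opponent does not default. By $\theta(\Phi^X)$, the winner does not default either. The diagram shows that the sentence played by $\Phi^X$ is $\zeta$. Hence $G_\eta(X)$ satisfies $\eta\wedge\zeta$.

It follows that $c=(w,\eta\wedge\zeta)$ is a context and that $G_\eta$ interprets $c$ in $b$. By (\ref{eta}), $W\mapsto W^{\mathrm{op}}$ is an inverse interpretation. So $b$ is isomorphic to $c$. Since $c$ is the outcome of a run that follows $\sigma$ and in which nobody defaults, $c\in\mathcal A$ if and only if the winner is I.
\end{proof}

\subsection{Adding a free function}

For a context $u=(w,\tau)$, let $u^+$ be the context $(w\oplus\zero,\tau(W))$, where we write $X$ as $W\oplus Z$. So $B[u^+]$ knows nothing about $Z$ except that each standard value is $0$.

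Each instance of invariance is proved from its own finite part of the diagram. To obtain infinitely many instances from one finite part, we compose finitely many fixed automorphisms. The same device is used for uniformly degree invariant functions; see Bard \cite{Bard}, whose local form of the uniform Martin conjecture is also a precedent for Theorem \ref{C}.

\begin{lemma}\label{free}
If $\pi(W,Z)$ is a true $\Pi_1$ sentence invariant over $u^+$, then $B[u^+]\vdash\pi(W,Z)\leftrightarrow\pi(W,\zero)$.
\end{lemma}

\begin{proof}
Every $Z\ne\zero$ can be written uniquely as $[N,k,V]:=0^N\cat(k+1)\cat V$. Let $r$ be the permutation of $\N$ that corresponds to $j\mapsto j+1$ under the usual coding of $\mathbb Z$. The following maps, extended so as to fix $\zero$ and to leave $W$ unchanged, are automorphisms of $u^+$:
\begin{align*}
[N,k,V]&\mapsto[N+1,k,V],\\
[N,k,V]&\mapsto[N,r(k),V],\\
[N,k,i\cat V]&\mapsto[N,\langle k,i\rangle,V].
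\end{align*}
The first is $Z\mapsto0\cat Z$, which is provably invertible because $Z(0)=0$ is an axiom. By (\ref{finite}) there is $N_0$ such that $B$ proves that these three maps preserve the truth value of $\pi(W,Z)$ whenever $\tau(W)$, $W\supset w\res N_0$, and $Z\supset0^{N_0}$. Put $\pi^*(W):=\pi(W,[N_0,0,\zero])$.

Reason in $B[u]$, and consider only $N\ge N_0$. By arithmetical induction, the first two maps show that the truth value of $\pi(W,[N,k,V])$ does not depend on $N$ or $k$. The third map then shows that it does not change when a finite string is prefixed to $V$. Suppose that it is false for some $V$. Since $\pi$ is $\Pi_1$, there is $m$ such that it is false for $(V\res m)\cat V'$ for every $V'$. Hence it is false for every $V'$. We conclude that
\begin{equation}\label{nonzero}
\pi(W,Z)\leftrightarrow\pi^*(W)\qquad\text{for all }Z\supset0^{N_0}\text{ with }Z\ne\zero.
\end{equation}
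A failure of $\pi(W,\zero)$ would also occur at $[N,0,\zero]$ for large $N$. So $\pi^*(W)\to\pi(W,\zero)$.

It remains to prove the converse in $B[u]$. Let $\chi(W)$ be any $\Pi_1$ sentence true of $w$. Consider the map that interchanges the values $0$ and $1$ of $Z(n)$ at the least $n$, if there is one, such that $W\res n$ refutes $\chi$. This is a computable involution that fixes $w\oplus\zero$, so it is an automorphism of $u^+$. Provably in $B[u]$, any such $n$ exceeds $N_0$. Substituting $\zero$ for $Z$ in the corresponding instance of invariance and using (\ref{nonzero}), we get
\begin{equation}\label{toggle}
B[u]\vdash\pi(W,\zero)\wedge\neg\chi(W)\to\pi^*(W).
\end{equation}
If $\pi^*$ were false of $w$, then $B[u]$ would refute it. The consistent theory $B[u]+\pi(W,\zero)$ would then prove every true $\chi$, contrary to Lemma \ref{G1}. So $\pi^*$ is true of $w$. Taking $\chi=\pi^*$ in (\ref{toggle}) gives $B[u]\vdash\pi(W,\zero)\to\pi^*(W)$.
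\end{proof}

\subsection{Towers}

Fix a large context $a=(x,\varphi)$ with its functional $\Lambda$. Passing to an isomorphic context, we may assume that $B+\varphi$ already proves that $\Lambda^X$ is total and that its rank function satisfies the hypotheses of Lemma \ref{transfer}.

We regard every natural number as a \emph{label} for a $\Pi_1$ sentence. We arrange that infinitely many labels can be listed primitive recursively for each sentence, and that $0$ labels a provably true sentence. Tuples of functions of a given length are coded bijectively by single functions.

\begin{definition}
For $m\ge1$, an \emph{$m$-tower} is a tuple of functions $(P_0,\dots,P_{m-1})$ such that $P_0$ satisfies $\varphi$ and, for $0<j<m$, we have $P_j=e\cat V$ where the sentence labeled $e$ holds of $(P_0,\dots,P_{j-1},V)$. A \emph{tower} is an infinite sequence of functions whose nonempty initial segments are all finite towers.
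\end{definition}

So each column announces a condition on itself and the earlier columns, but it cannot constrain the later ones. We view a function $W$ as the sequence of columns $W_j(i)=W(\langle j,i\rangle)$, where $\langle j,i\rangle\ge j$. Then $W\res m$ depends only on the first $m$ columns. Let $\tau$ be the $\Pi_1$ sentence ``$W$ is a tower,'' and put
$$w:=(x,\zero,\zero,\dots),\qquad u:=(w,\tau).$$
Then $a\le u$, and $u$ is large by way of $W\mapsto\Lambda^{W_0}$. We use this functional for $u$.

The next lemma is proved by the back-and-forth method of Myhill \cite{Myhill}.

\begin{lemma}[$B$]\label{extend}
From $m,m'\ge1$ and indices of functionals $h,g$ one can compute indices of functionals $\hat h,\hat g$ with the following property. If $P$ is an $m$-tower, $Q$ is an $m'$-tower, $h(P)=Q$, and $g(Q)=P$, then $\hat h$ and $\hat g$ are mutually inverse bijections between the towers that begin with $P$ and the towers that begin with $Q$.
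\end{lemma}

\begin{proof}
We first build a permutation $r$ of the labels. At stage $2e$, if $r(e)$ is undefined, let it be an unused label for the condition ``$e$ holds of $(g(Q),V)$'' on $(Q,V)$. At stage $2e+1$, if $r^{-1}(e)$ is undefined, let it be an unused label for the condition ``$e$ holds of $(h(P),V)$'' on $(P,V)$. Both conditions are read as the non-halting of a composite machine, so they are $\Pi_1$ whether or not $g$ and $h$ are total. Whenever $h(P)=Q$ and $g(Q)=P$, we have for all $e$ and $V$
$$e\text{ holds of }(P,V)\iff r(e)\text{ holds of }(Q,V).$$
Define
$$h_1(P,e\cat V)=(h(P),r(e)\cat V),\qquad g_1(Q,e\cat V)=(g(Q),r^{-1}(e)\cat V).$$
For $P$ and $Q$ as in the statement, these are mutually inverse bijections between the $(m+1)$-towers that begin with $P$ and the $(m'+1)$-towers that begin with $Q$.

Repeating the construction gives functionals $h_j,g_j$ whose indices are primitive recursive in $j$ and the data. Let $\hat h(W)$ be the union of the tuples $h_j(W_0,\dots,W_{m+j-1})$, and define $\hat g$ likewise. Fix a tower $W$ that begins with $P$. By induction on $j$, the $j$th of these tuples is defined, is a finite tower, and is sent back by $g_j$ to $(W_0,\dots,W_{m+j-1})$. The induction formula is arithmetical in $W$. The argument for towers that begin with $Q$ is symmetric.
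\end{proof}

\begin{lemma}[$B$]\label{swap}
From incomparable strings $s,t$ one can compute an index of a functional $H_{s,t}$ with the following properties.
\begin{enumerate}
\item $H_{s,t}$ is an involution of the class of towers.
\item If $H_{s,t}$ moves a tower $W$, then one of $W$ and $H_{s,t}(W)$ extends $s$ and the other extends $t$.
\item If a tower $W$ extends $t$, and $\rho_\tau(t)\le\rho_\tau(s)$ according to $\Lambda^{W_0}$, then $H_{s,t}(W)$ extends $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\max(|s|,|t|)$. Call an $m$-tower $P$ \emph{eligible} if the tower $(P,\zero,\zero,\dots)$ extends $t$, and $\rho_\tau(t)\le\rho_\tau(s)$ according to $\Lambda^{P_0}$. Among $m$-towers, eligibility is decidable from $P$. If $P$ is eligible, apply Lemma \ref{transfer} to $(P,\zero,\zero,\dots)$ and the rank function of $\Lambda^{P_0}$. This computes a tower extending $s$. Let $k(P)$ be its first $m$ columns.

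Let $e$ be a label for the following condition on $(Q,V)$:
$$V\text{ codes an eligible $m$-tower $P$, and }Q=k(P).$$
This condition is $\Pi_1$. It says that $P$ is an $m$-tower, that the test for eligibility does not return a negative answer, and that no computed value of $k(P)$ disagrees with $Q$. Identifying $P$ with its code, put $h(P)=(k(P),e\cat P)$ and $g(Q,e\cat P)=P$. These are mutually inverse bijections between the eligible $m$-towers and the $(m+1)$-towers whose last label is $e$.

By Lemma \ref{extend}, $\hat h$ and $\hat g$ are mutually inverse bijections between
$$\{W\text{ a tower}\mid(W_0,\dots,W_{m-1})\text{ is eligible}\}\quad\text{and}\quad\{W\text{ a tower}\mid W_m(0)=e\}.$$
Members of the first class extend $t$ and members of the second extend $s$, so the classes are disjoint. Membership of a tower in either class is decidable from the tower. Let $H_{s,t}$ be $\hat h$ on the first class, $\hat g$ on the second, and the identity on all other towers.
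\end{proof}

\subsection{The invariant sentences}

Call a context $b$ \emph{homogeneous} if every true $\Pi_1$ sentence invariant over $b$ is either provable in $B[b]$ or equivalent over $B[b]$ to $\Con(B_p[b])$ for some notation $p$.

\begin{proposition}\label{hom}
For the context $u$ of towers defined above, $u^+$ is homogeneous.
\end{proposition}

\begin{proof}
Define $\Theta(W,[N,k,V])=(H_{s,t}(W),[N,k,V])$ if $k$ codes a pair of incomparable strings $s,t$ with a common initial segment of length $N$. Let $\Theta$ fix all other pairs $(W,Z)$. By Lemma \ref{swap}(2), the first $N$ values of $W$ are not changed. Thus $\Theta$ is computable: if $Z(0)=\dots=Z(n)=0$, then $W(n)$ is unchanged, and otherwise $N$ and $k$ are known. By Lemma \ref{swap}(1), $\Theta$ is an automorphism of $u^+$.

Let $\pi(W,Z)$ be a true invariant $\Pi_1$ sentence, and put $\pi_0(W):=\pi(W,\zero)$. By Lemma \ref{free} and (\ref{finite}), there is $N$ such that $B$ proves, for all towers $W\supset w\res N$ and all $Z\supset0^N$,
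$$\pi(W,Z)\leftrightarrow\pi_0(W)\qquad\text{and}\qquad\pi(W,Z)\leftrightarrow\pi(\Theta(W,Z)).$$
Taking $Z=[N,k,\zero]$ for arbitrary $k$, we see that $B[u]+\pi_0$ proves
\begin{equation}\label{allswaps}
\pi_0(H_{s,t}(W))\text{ holds for all incomparable }s,t\supseteq w\res N.
\end{equation}
We claim that $B[u]+\pi_0$ also proves
\begin{equation}\label{above}
\rho_\tau(s)<\rho_\tau(W\res n)\text{ for all $n$ and all $s\supseteq w\res N$ that refute $\pi_0$.}
\end{equation}
Reason in that theory, and suppose that $s$ and $n$ are a counterexample. By (R2) we may assume that $n\ge|s|$. Put $t=W\res n$. Since $\pi_0(W)$ holds, $W$ does not extend $s$, and so $s$ and $t$ are incomparable. By Lemma \ref{swap}(3), $H_{s,t}(W)$ extends $s$. This contradicts (\ref{allswaps}) and proves the claim.

Let $\gamma=d(u,\pi_0)$. If $\gamma=\infty$, then Lemma \ref{dfacts}(2) and (\ref{above}) make $B[u]+\pi_0$ inconsistent, although $\pi_0$ is true. So $\gamma<\Omega$. By Lemma \ref{dfacts}(1), for every $\beta<\gamma$ some $s\supseteq w\res N$ refutes $\pi_0$ and has rank at least $\beta$. This is an arithmetical fact about $z$, so (\ref{above}) gives $B[u]+\pi_0\vdash\Rk_\gamma$. Together with Lemma \ref{upper}, this yields
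$$B[u]\vdash\pi_0\leftrightarrow\Rk_\gamma.$$
If $\gamma<\lambda$, then $\pi_0$ is provable by Lemma \ref{climb}, and hence so is $\pi$. Otherwise $\lambda_{|p|}\le\gamma<\lambda_{|p|+1}$ for some notation $p$. By Lemma \ref{climb} and Theorem \ref{progthm}, $\pi_0$ is then equivalent to $\kappa_0(W):=\Con(B_p[u])$.

It remains to compare $\kappa_0$ with $\kappa(W,Z):=\Con(B_p[u^+])$. In $B[u^+]$ we have the implications
$$\kappa(W,Z)\ \Longrightarrow\ \kappa_0(W)\ \Longrightarrow\ \kappa(W,\zero)\ \Longrightarrow\ \kappa(W,Z).$$
The first two come from Lemma \ref{conmono}(2), applied to $W\oplus Z\mapsto W$ and to $W\mapsto W\oplus\zero$. The third is Lemma \ref{free}, which applies because $\kappa$ is true and invariant. Therefore $B[u^+]\vdash\pi\leftrightarrow\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For fixed $\psi$, $\chi$, and $\Phi$, the conditions ``$B[(y,\psi)]\vdash\chi$'' and ``$\Phi$ is an automorphism of $(y,\psi)$'' are arithmetical in $y$. There are only countably many sentences, functionals, and notations. So the set of homogeneous contexts is Borel. It is closed under isomorphism, since an isomorphism carries invariant $\Pi_1$ sentences to invariant $\Pi_1$ sentences, and carries $\Con(B_p[a])$ to $\Con(B_p[b])$ up to provable equivalence.

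Every cone contains a large context $a$, and hence the homogeneous context $u^+\ge a$. By Theorem \ref{cone}, there is a cone of homogeneous contexts, and we may take them to be large. This proves one direction. The other direction is the invariance of $\Con(B_p[a])$, noted after Lemma \ref{conmono}.
\end{proof}

\subsection{The pre-well-ordering}

\begin{proof}[Proof of Theorem \ref{D}]
Let $F$ be finitary, and put $F'(a):=B[a]+\Con(F(a))$. The sentence $\Con(F(a))$ is true. By G\"odel's theorem it is not provable in $B[a]$.

Suppose that $F$ is monotone. Then so is $F'$, by Lemma \ref{conmono}(1). By Theorem \ref{A} there is $\beta$ such that $F'(a)\equiv B_\beta[a]$ on a cone. We have just seen that $\beta\ne0$. Since $F'(a)$ is a finite extension of $B[a]$, the ordinal $\beta$ is not a limit, and by Lemma \ref{G1} it is not $\Omega+1$. So $\beta=\alpha+1$ with $\alpha<\Omega$. By (\ref{Dax}) and Theorem \ref{progthm}, $\Con(F(a))$ is equivalent to $\Con(B_\alpha[a])$ on a cone.

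Suppose instead that $F$ is extensional and Borel. Applying Lemma \ref{conmono}(1) to an isomorphism $\Phi\colon a\to b$ and to its inverse, we get
$$B[b]\vdash\Con(F(b))\leftrightarrow\Con(F(a))^\Phi.$$
Hence $F'$ is extensional and Borel, $\Con(F(a))$ is invariant over $a$, and each of the Borel sets
$$\mathcal A_p=\{a\mid B[a]\vdash\Con(F(a))\leftrightarrow\Con(B_p[a])\}$$
is closed under isomorphism. By Theorem \ref{C}, the union of these countably many sets contains a cone. By Lemma \ref{directed}, some $\mathcal A_p$ meets every cone. By Theorem \ref{cone}, that $\mathcal A_p$ contains a cone, and we take $\alpha=|p|$.

In either case write $\alpha_F$ for the ordinal obtained. By Theorem \ref{progthm} and (\ref{strict}), it is unique, and $F\le_\Con G$ if and only if $\alpha_F\le\alpha_G$. So $\le_\Con$ is a pre-well-ordering.

For a notation $p$, consider the monotone finitary operator $G_p(a):=B[a]+\Con(B_p[a])$. Proposition \ref{Tcalc}(3) with $T=B$ gives $\alpha_{G_p}=|p|+1$. Thus every successor ordinal below $\Omega$ occurs, and the order type is $\Omega$. Finally, let $|p|=\alpha_F$. Then $F'(a)\equiv G_p(a)$ on a cone. By Lemma \ref{conmono}(1) for the identity interpretation, their consistency statements are equivalent there. Hence $\alpha_{F'}=\alpha_F+1$.
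\end{proof}

Theorem \ref{A} determines only the $\Pi_1$ theorems of a monotone operator. We do not know how far up the arithmetical hierarchy such a description extends.

\begin{question}
Let $F$ be a monotone operator that adds one $\Pi_2$ sentence to $B[a]$. Is this sentence equivalent, on a cone, to a fixed positive Boolean combination of iterated consistency statements and iterated $\Pi_2$ reflection principles for $B[a]$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bard} V.~Bard, \emph{Uniform Martin's conjecture, locally}, Proc. Amer. Math. Soc. 148 (2020); arXiv:1907.10766.

\bibitem{Bek95} L.~D. Beklemishev, \emph{Iterated local reflection versus iterated consistency}, Ann. Pure Appl. Logic 75 (1995), 25--48.

\bibitem{Bek03} L.~D. Beklemishev, \emph{Proof-theoretic analysis by iterated reflection}, Arch. Math. Logic 42 (2003), 515--552.

\bibitem{Hirst} J.~L. Hirst, \emph{Reverse mathematics and ordinal exponentiation}, Ann. Pure Appl. Logic 66 (1994), 1--18.

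\bibitem{KV} T.~Kurahashi and A.~Visser, \emph{Extensional independence}, arXiv:2506.13524.

\bibitem{Martin68} D.~A. Martin, \emph{The axiom of determinateness and reduction principles in the analytical hierarchy}, Bull. Amer. Math. Soc. 74 (1968), 687--689.

\bibitem{Martin75} D.~A. Martin, \emph{Borel determinacy}, Ann. of Math. 102 (1975), 363--371.

\bibitem{MW} A.~Montalb\'an and J.~Walsh, \emph{On the inevitability of the consistency operator}, J. Symb. Log. 84 (2019), 205--225.

\bibitem{Myhill} J.~Myhill, \emph{Creative sets}, Z. Math. Logik Grundlagen Math. 1 (1955), 97--108.

\bibitem{PL} F.~Pakhomov and V.~Lazar, \emph{A reflection calculus for bar induction and the linearity of consistency strength ordering}, arXiv:2610.20115.

\bibitem{PW} F.~Pakhomov and J.~Walsh, \emph{Reflection ranks and ordinal analysis}, J. Symb. Log. 86 (2021), 1350--1384.

\bibitem{Schmerl} U.~R. Schmerl, \emph{A fine structure generated by reflection formulas over primitive recursive arithmetic}, in: Logic Colloquium '78, North-Holland, 1979, 335--350.

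\bibitem{SV} V.~Yu. Shavrukov and A.~Visser, \emph{Uniform density in Lindenbaum algebras}, Notre Dame J. Form. Log. 55 (2014), 569--582.

\bibitem{Simpson} S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{SS} T.~A. Slaman and J.~R. Steel, \emph{Definable functions on degrees}, in: Cabal Seminar 81--85, Lecture Notes in Math. 1333, Springer, 1988, 37--55.

\bibitem{Steel} J.~R. Steel, \emph{A classification of jump operators}, J. Symb. Log. 47 (1982), 347--358.

\bibitem{Turing} A.~M. Turing, \emph{Systems of logic based on ordinals}, Proc. London Math. Soc. (2) 45 (1939), 161--228.

\bibitem{WalshNote} J.~Walsh, \emph{A note on the consistency operator}, Proc. Amer. Math. Soc. 148 (2020); arXiv:1905.00998.

\bibitem{WalshChar} J.~Walsh, \emph{Characterizations of ordinal analysis}, Ann. Pure Appl. Logic 174 (2023); arXiv:2209.09765.

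\bibitem{WalshEvit} J.~Walsh, \emph{Evitable iterates of the consistency operator}, Computability 12 (2023); arXiv:2202.01174.

\bibitem{WalshSurvey} J.~Walsh, \emph{On the hierarchy of natural theories}, arXiv:2106.05794.

\end{thebibliography}

\end{document}
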